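\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,right=2.9cm,top=2.8cm,bottom=2.8cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ud}{\,\mathrm{d}}

\title[A short proof for Sobolev critical Schr\"odinger systems]{A short proof of the existence of two normalized solutions for Sobolev critical Schr\"odinger systems with mass subcritical coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the system
$$
\begin{cases}
-\Delta u+\lambda_1 u=\mu_1|u|^{2^*-2}u+\nu\alpha |u|^{\alpha-2}|v|^{\beta}u &\text{in } \R^N,\\
-\Delta v+\lambda_2 v=\mu_2|v|^{2^*-2}v+\nu\beta |u|^{\alpha}|v|^{\beta-2}v &\text{in } \R^N
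\end{cases}
$$
with $\|u\|_2$ and $\|v\|_2$ prescribed, where $N=3,4$, $\alpha,\beta>1$ and $\alpha+\beta<2+\frac4N$. Zhang, Zhong and Zhou proved that for small $\nu>0$ it has, besides a ground state, a positive solution of mountain pass type. We give a short self-contained proof of their theorem. To estimate the mountain pass level we take the pointwise maximum of the ground state and a bubble in place of their sum. This produces no interaction terms and makes no use of the equation of the ground state. The solution is then found by direct minimization, without Palais--Smale sequences.
\end{abstract}
\maketitle

\section{Introduction and main results}

Two-component Bose--Einstein condensates and pairs of interacting optical beams are modelled by systems of the form
$$
\begin{cases}
-i\partial_t\Phi_1=\Delta \Phi_1+\mu_1|\Phi_1|^{p-2}\Phi_1+\nu\alpha|\Phi_1|^{\alpha-2}|\Phi_2|^{\beta}\Phi_1,\\
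-i\partial_t\Phi_2=\Delta \Phi_2+\mu_2|\Phi_2|^{q-2}\Phi_2+\nu\beta|\Phi_1|^{\alpha}|\Phi_2|^{\beta-2}\Phi_2.
\end{cases}
$$
The flow preserves the $L^2$-norm of each component, so one looks for standing waves $(e^{i\lambda_1t}u,e^{i\lambda_2t}v)$ with given masses:
\begin{equation}\label{eq:system}
\begin{cases}
-\Delta u+\lambda_1 u=\mu_1|u|^{p-2}u+\nu\alpha |u|^{\alpha-2}|v|^{\beta}u &\text{in } \R^N,\\
-\Delta v+\lambda_2 v=\mu_2|v|^{q-2}v+\nu\beta |u|^{\alpha}|v|^{\beta-2}v &\text{in } \R^N,\\
\|u\|_2=a,\quad \|v\|_2=b.
\end{cases}
\end{equation}
The numbers $\lambda_1,\lambda_2$ are among the unknowns. Solutions of \eqref{eq:system} in $E:=H^1(\R^N)\times H^1(\R^N)$ are called normalized, and those of least energy are called ground states. For $\mu_1,\mu_2,\nu>0$ and exponents below $2^*=\frac{2N}{N-2}$, the theory depends on the position of $p,q,\alpha+\beta$ relative to $2+\frac4N$.
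\begin{itemize}
\item If all three lie below it, the constrained energy has a global minimizer \cite{GJ16}.
\item If all three lie above it, the constrained energy is unbounded below. Solutions have been found by minimax and by continuation methods \cite{BJS,BZZ}.
\item In the mixed cases studied by Gou and Jeanjean \cite{GJ18}, a local minimizer and a mountain pass solution coexist when $\nu$ is small.
\end{itemize}

When the exponent $2^*$ is present, the second solution of the mixed case is harder to find. One must show that the mountain pass level is strictly less than the ground state energy plus the energy of one Sobolev bubble. For a single equation, Soave \cite{So} left this open. It was settled by Jeanjean and Le \cite{JLe} for $N\ge4$ and by Wei and Wu \cite{WW} for $N=3$; see also \cite{CT,LW}. For \eqref{eq:system} with $p=q=2^*$, Bartsch, Li and Zou obtained the ground state and asked for the second solution \cite[Remark 1.3 a)]{BLZ}. Their question was answered by Zhang, Zhong and Zhou \cite[Theorem 1.2]{ZZZ}. The purpose of this paper is to give a simpler proof of that theorem.

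We assume throughout that
\begin{equation}\label{eq:H}
N\in\{3,4\},\quad p=q=2^*,\quad a,b>0,\quad \mu_1\ge\mu_2>0,\quad \alpha,\beta>1,\quad \alpha+\beta<2+\tfrac4N .
\end{equation}
The ordering $\mu_1\ge\mu_2$ is no restriction, since the components can be exchanged. For $z=(u,v)\in E$ put
$$
\rho(z):=\big(\|\nabla u\|_2^2+\|\nabla v\|_2^2\big)^{1/2},\quad
B(z):=\mu_1\|u\|_p^p+\mu_2\|v\|_p^p,\quad
G(z):=\int_{\R^N}|u|^\alpha|v|^\beta\ud x .
$$
The energy is the $C^1$ functional $I(z):=\frac12\rho(z)^2-\frac1pB(z)-\nu G(z)$. We use the two sets
$$
T(a,b):=\{z\in E \text{ radial}:\|u\|_2=a,\ \|v\|_2=b\},\qquad
D:=\{z\in E:\|u\|_2\le a,\ \|v\|_2\le b\}.
$$
Let $S$ be the best constant in $S\|w\|_p^2\le\|\nabla w\|_2^2$, and let $\gamma:=\frac{N(\alpha+\beta-2)}2\in(0,2)$. Let $A$ be the least constant such that $G\le A\rho^\gamma$ on $D$; it is finite by the H\"older and Gagliardo--Nirenberg inequalities. Define
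\begin{equation}\label{eq:g}
g(r):=\frac{r^2}2-\frac{\mu_1}{p}S^{-\frac p2}r^p,\qquad
\nu_0:=\max_{r>0}\frac{g(r)}{Ar^\gamma}>0,
\end{equation}
and let $\rho_0$ be the point where this maximum is attained. A pair will be called \emph{symmetric} if both components are nonnegative, radial and radially nonincreasing.

The first solution is provided by the following result, which we also prove.

\begin{theorem}[\cite{BLZ}, {\cite[Theorem 1.1]{ZZZ}}]\label{th:1}
Assume \eqref{eq:H} and $0<\nu<\nu_0$. Then
$$m_\nu(a,b):=\inf\{I(z):z\in T(a,b),\ \rho(z)<\rho_0\}$$
is negative. It is attained by a positive symmetric solution $\bar z=(\bar u,\bar v)$ of \eqref{eq:system} with $\lambda_1,\lambda_2>0$, and $\bar z$ is a ground state.
\end{theorem}

The mountain pass level is defined as in \cite{ZZZ}:
\begin{gather*}
\Gamma_\nu:=\{\sigma\in C([0,1],T(a,b)):\sigma(0)=\bar z,\ I(\sigma(1))<2m_\nu(a,b)\},\\
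M_\nu(a,b):=\inf_{\sigma\in\Gamma_\nu}\max_{s\in[0,1]}I(\sigma(s)).
\end{gather*}
The main theorem reads as follows.

\begin{theorem}[{\cite[Theorem 1.2]{ZZZ}}]\label{th:2}
Assume \eqref{eq:H} and $0<\nu<\nu_0$. Then \eqref{eq:system} has a second positive symmetric solution $z_0=(u_0,v_0)$, with both Lagrange multipliers positive. It is of mountain pass type, that is, $I(z_0)=M_\nu(a,b)$, and
$$
I(\bar z)<0<I(z_0)<I(\bar z)+\frac1N\min\Big\{\mu_1^{\frac{2-N}2},\mu_2^{\frac{2-N}2}\Big\}S^{\frac N2}.
$$
\end{theorem}

The interval $(0,\nu_0)$ contains the one treated in \cite{ZZZ}. Indeed, the threshold $\bar\nu_0$ in the proof of \cite[Lemma 2.1]{ZZZ} is given by \eqref{eq:g} with $A$ replaced by an upper bound, and it is decreased afterwards. Our proof differs from the original one in two ways.

\begin{itemize}
\item[(1)] \emph{The level estimate.} Following a scheme that goes back to \cite{BN,Ta}, the proofs in \cite{JLe,WW,CT,ZZZ} add a truncated bubble $t\phi$ to the ground state. In \cite{ZZZ} the resulting cross terms and the change of mass are of the same order as the gain. They are cancelled by means of the equation for $\bar u$, a dilation of both components, and a formula for $\lambda_1$ coming from the Pohozaev identity. The recent papers \cite{GHSZ,DL} on critical couplings also rest on interaction estimates. We use $\max\{\bar u,t\phi\}$ instead. There are then no cross terms, the change of mass is negligible, and the gain is the energy of $\min\{\bar u,t\phi\}$. The underlying identity \eqref{eq:lattice} is classical, but we do not know of an earlier use of it for this estimate.
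\item[(2)] \emph{Existence.} We minimize, over the convex set $D$ with the origin removed, the maximum of $I$ along dilations. One splitting inequality gives both solutions. No minimax principle is used, no Palais--Smale--Pohozaev sequence is constructed, and the dependence of $m_\nu(a,b)$ on the masses plays no role.
\end{itemize}

The ingredients of (2) are known. The use of dilations originates with Jeanjean \cite{J97}, and the shape of the energy along them is described in \cite{So,BLZ}. The maximum along dilations is used as a functional in \cite{JLu}. Direct minimization of the upper level for a single equation appears in \cite{WW,LW}. Replacing $L^2$-spheres by balls is an idea of Bieganowski and Mederski \cite{BM}, extended to systems in \cite{MS} and used in \cite{ZZZ} for the local minimizer. The Liouville argument that recovers the masses is the radial case of \cite[Lemma A.2]{Ik}.

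Section \ref{sec:2} contains three lemmas that serve for both solutions, and the proof of Theorem \ref{th:1}. Theorem \ref{th:2} is proved in Section \ref{sec:3}. The behaviour of the solutions as $\nu\to0^+$ is the subject of a separate result, \cite[Theorem 1.3]{ZZZ}, which we do not revisit.

\section{The local minimizer and the proof of Theorem \ref{th:1}}\label{sec:2}

\subsection{Local minimal structure}
Fix $\nu\in(0,\nu_0)$. The function $g$ increases on $[0,\rho_*]$ and decreases on $[\rho_*,\infty)$, where $\rho_*^2=\mu_1^{(2-N)/2}S^{N/2}$. Its maximum
$$
\Lambda:=g(\rho_*)=\frac1N\mu_1^{\frac{2-N}2}S^{\frac N2}
$$
is the last term in the inequality of Theorem \ref{th:2}. We have $\rho_0<\rho_*$, because $g'(\rho_0)=\gamma g(\rho_0)/\rho_0>0$. The Sobolev inequality gives
\begin{equation}\label{eq:sob}
\tfrac12\rho(z)^2-\tfrac1pB(z)\ge g(\rho(z))\quad\text{for all } z\in E,
\end{equation}
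and therefore
\begin{equation}\label{eq:barrier}
I(z)\ge k_0:=g(\rho_0)-\nu A\rho_0^\gamma>0\quad\text{if } z\in D \text{ and } \rho(z)=\rho_0 .
\end{equation}
The dilations $(t\star z)(x):=t^{N/2}z(tx)$, $t>0$, preserve both masses and satisfy $\rho(t\star z)=t\rho(z)$. Set
$$
f_z(t):=I(t\star z)=\frac{t^2}2\rho(z)^2-\frac{t^p}pB(z)-\nu t^\gamma G(z),\qquad
\Psi(z):=\sup_{t>0}f_z(t),
$$
and
$$
m:=\inf\{I(z):z\in D,\ \rho(z)\le\rho_0\}\ge-\nu A\rho_0^\gamma .
$$
If $G(z)>0$, then $f_z(t)<0$ for small $t$, since $\gamma<2$. Hence $m<0$.

\begin{lemma}\label{le:fibre}
The set $\mathcal O:=\{z\in E:\Psi(z)>0\}$ is open, and $\Psi\ge k_0$ on $D\setminus\{0\}$. Moreover:
\begin{itemize}
\item[(i)] For $z\in\mathcal O$, the function $f_z$ has a unique maximum point $t_z$, and $f_z'<0$ on $(t_z,\infty)$.
\item[(ii)] The maps $z\mapsto t_z$ and $\Psi$ are $C^1$ on $\mathcal O$. If $t_z=1$, then $\Psi'(z)=I'(z)$.
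\item[(iii)] If $z\in D$, $I(z)<0$ and $\rho(z)<\rho_0$, then $t_z>1$ and $f_z\le0$ on $(0,1]$.
\item[(iv)] If $z\in D$ and $I(z)<m$, then $t_z<1$.
\end{itemize}
\end{lemma}

\begin{proof}
The set $\mathcal O$ is open because $\Psi$ is a supremum of continuous functions. For $z\in D\setminus\{0\}$, \eqref{eq:barrier} gives $f_z(\rho_0/\rho(z))\ge k_0$.

Let $z\in\mathcal O$. The quotient
$$
f_z'(t)/t=\rho(z)^2-t^{p-2}B(z)-\nu\gamma t^{\gamma-2}G(z)
$$
is a strictly concave function of $\ln t$ and tends to $-\infty$ as $t\to\infty$. It is positive somewhere, since $f_z(0^+)=0$. So there are $0\le s_z<t_z<\infty$ such that $f_z'>0$ on $(s_z,t_z)$ and $f'_z<0$ outside $[s_z,t_z]$. This proves (i), and shows that $\{f_z>0\}$ is an interval containing $t_z$.

By the same concavity, $t_z$ is the only point at which $f_z'=0$ and $f_z''<0$. Thus $t_z$ is a $C^1$ function of $z$ by the implicit function theorem. Differentiating $\Psi(z)=f_z(t_z)$ and using $f_z'(t_z)=0$, we get (ii).

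If $z\in D$ and $I(z)<0$, the interval $\{f_z>0\}$ contains $\rho_0/\rho(z)$ but not $1$. It therefore lies in $(1,\infty)$ when $\rho(z)<\rho_0$, which is (iii). When $I(z)<m$ we have $\rho(z)>\rho_0$, so it lies in $(0,1)$, which is (iv).
\end{proof}

\subsection{Existence of the local minimizer}
Let $z^*$ be the pair of Schwarz rearrangements of $|u|$ and $|v|$. Rearrangement preserves Lebesgue norms, and $\rho(z^*)\le\rho(z)$, $G(z^*)\ge G(z)$; see \cite[Theorem 3.4 and Lemma 7.17]{LL}. Hence $f_{z^*}\le f_z$, and all minimizing sequences below may be taken symmetric. The next lemma describes their limits.

\begin{lemma}\label{le:split}
Let $z_n\in D$ be symmetric, with $\rho(z_n)$ bounded. Then there are a symmetric $z\in D$ and $r\ge0$ such that, along a subsequence, $\rho(z_n)^2\to\rho(z)^2+r^2$ and
$$
\liminf_{n\to\infty}f_{z_n}(t)\ge f_z(t)+g(tr)\quad\text{for every } t>0 .
$$
\end{lemma}

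\begin{proof}
Pass to a subsequence such that $z_n\to z$ weakly in $E$ and almost everywhere, and $\rho(z_n-z)\to r$. Then $z\in D$ is symmetric and $\rho(z_n)^2\to\rho(z)^2+r^2$. Radial $H^1$ functions embed compactly in $L^{\alpha+\beta}(\R^N)$ \cite[Corollary 1.26]{Wi}, so $G(z_n)\to G(z)$. The Br\'ezis--Lieb lemma \cite[Lemma 1.32]{Wi} gives $B(z_n)=B(z)+B(z_n-z)+o(1)$. Thus
$$
f_{z_n}(t)=f_z(t)+\frac{t^2}2\rho(z_n-z)^2-\frac{t^p}pB(z_n-z)+o(1),
$$
and it remains to apply \eqref{eq:sob} to $t(z_n-z)$.
\end{proof}

Minimizers over $D$ are turned into normalized solutions as follows.

\begin{lemma}\label{le:mult}
Let $z=(u,v)\in D$ be symmetric. Suppose that $G(z)>0$ and
\begin{equation}\label{eq:VI}
I'(z)(y-z)\ge0\quad\text{for all } y\in D .
\end{equation}
Then $z$ is a positive solution of \eqref{eq:system} with $\lambda_1,\lambda_2>0$. In particular $z\in T(a,b)$.
\end{lemma}

\begin{proof}
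Both components are nonzero, since $G(z)>0$. If $h\in H^1(\R^N)$ and $\int uh<0$, then $(u+sh,v)\in D$ for small $s>0$, so $I'(z)(h,0)\ge0$. A continuous linear functional that is nonnegative on this half-space has the form $h\mapsto-\lambda_1\int uh$ with $\lambda_1\ge0$. This is the first equation of \eqref{eq:system}.

Suppose that $\lambda_1=0$. Then $-\Delta u\ge0$, so $-r^{N-1}u'(r)$ is a nondecreasing function of $r=|x|$. It is nonnegative and not identically zero, hence bounded below by a positive constant for large $r$. Integrating from $r$ to $\infty$ gives $u(r)\ge Cr^{2-N}$ for large $r$, with $C>0$. As $N\le4$, this contradicts $u\in L^2(\R^N)$.

Thus $\lambda_1>0$ and $I'(z)(u,0)<0$. By \eqref{eq:VI}, no pair $((1+s)u,v)$ with $s>0$ lies in $D$, which means that $\|u\|_2=a$. The strong maximum principle gives $u>0$. The same argument applies to $v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:1}]
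Apply Lemma \ref{le:split}, with $t=1$, to a symmetric minimizing sequence for $m$. We obtain a symmetric $\bar z\in D$ and $r\ge0$ with $\rho(\bar z)^2+r^2\le\rho_0^2$ and $m\ge I(\bar z)+g(r)$. Since $g\ge0$ on $[0,\rho_0]$, it follows that $I(\bar z)=m<0$. Then $G(\bar z)>0$ by \eqref{eq:sob}, and $\rho(\bar z)<\rho_0$ by \eqref{eq:barrier}. So $\bar z$ is a local minimizer of $I$ on the convex set $D$ and satisfies \eqref{eq:VI}. By Lemma \ref{le:mult}, it is a positive solution with positive multipliers, and $m=m_\nu(a,b)$.

Every solution $y\in E$ of \eqref{eq:system} satisfies the Pohozaev identity $\rho(y)^2=B(y)+\nu\gamma G(y)$ (see e.g. \cite[Section 1]{BLZ}), that is, $f_y'(1)=0$. By Lemma \ref{le:fibre}(i) and (iv), this excludes $I(y)<m$. Hence $\bar z$ is a ground state.
\end{proof}

\section{The mountain pass solution}\label{sec:3}

The second solution will be a minimizer for
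$$
c_\nu:=\inf_{D\setminus\{0\}}\Psi\ge k_0>0 .
$$

\subsection{Mountain pass geometry}

\begin{lemma}\label{le:MP}
For every $y\in T(a,b)$ with nonnegative components, $c_\nu\le M_\nu(a,b)\le\Psi(y)$.
\end{lemma}

\begin{proof}
Let $\sigma\in\Gamma_\nu$. By Lemma \ref{le:fibre}, $t_{\sigma(s)}$ is continuous in $s$ and $t_{\sigma(0)}>1>t_{\sigma(1)}$. So $t_{\sigma(s)}=1$ for some $s$, and there $I(\sigma(s))=\Psi(\sigma(s))\ge c_\nu$.

For the second inequality, normalize both components along the segment from $\bar z$ to $y$. This gives a path $\eta$ in $T(a,b)$. Choose $\tau\in(0,1)$ with $\frac12\tau^2\rho^2\le k_0$ along $\eta$. Now dilate $\bar z$ down to $\tau\star\bar z$, follow $\tau\star\eta$ to $\tau\star y$, and then follow $t\star y$, $t\ge\tau$, until the energy is below $2m$. On the three pieces, $I$ is at most $0$ (by Lemma \ref{le:fibre}(iii)), $k_0$ and $\Psi(y)$ respectively. Since $k_0\le\Psi(y)$, the claim follows.
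\end{proof}

\subsection{Estimate of the mountain pass level}
Write $w\vee h:=\max\{w,h\}$, $w\wedge h:=\min\{w,h\}$ and
$$
J(w):=\frac12\|\nabla w\|_2^2-\frac{\mu_1}p\|w\|_p^p .
$$
The operations $\vee$ and $\wedge$ are continuous on $H^1(\R^N)$. At almost every point, the values and gradients of $w\vee h$ and $w\wedge h$ are those of $w$ and $h$, in one order or the other \cite[Corollary 6.18]{LL}. Hence
\begin{equation}\label{eq:lattice}
J(w\vee h)+J(w\wedge h)=J(w)+J(h).
\end{equation}
Equality holds in the Sobolev inequality for the Aubin--Talenti functions \cite[Theorem 1.42]{Wi}
$$
U_\varepsilon(x):=\kappa\Big(\frac{\varepsilon}{\varepsilon^2+|x|^2}\Big)^{\frac{N-2}2},\qquad\varepsilon>0 .
$$
We choose $\kappa=\kappa(N)>0$ so that $\|\nabla U_\varepsilon\|_2=1$. Then $\|U_\varepsilon\|_p^p=S^{-p/2}$ and $J(tU_\varepsilon)=g(t)$ for $t\ge0$.

\begin{lemma}\label{le:level}
$M_\nu(a,b)<m+\Lambda$.
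\end{lemma}

\begin{proof}
Fix $L>0$ with $g(L)<m$. In what follows $t\in[0,L]$, $\varepsilon$ is small, and $C,C_1,C_2,C_3$ are positive constants independent of $t$ and $\varepsilon$. Put
$$
\delta:=\varepsilon^{\frac{N-2}2},\qquad \phi:=(U_\varepsilon-\kappa\delta)^+,\qquad
w_t:=\bar u\vee t\phi,\qquad h_t:=\bar u\wedge t\phi .
$$

\emph{Step 1: the truncation costs $o(\delta)$.} The function $\phi$ vanishes for $|x|\ge1$, and $\|\nabla\phi\|_2\le1$. By convexity $\phi^p\ge U_\varepsilon^p-p\kappa\delta U_\varepsilon^{p-1}$, and by scaling $\int U_\varepsilon^{p-1}=\delta\int U_1^{p-1}<\infty$. Therefore
\begin{equation}\label{eq:cost}
J(t\phi)\le g(t)+Ct^2\delta^2 .
\end{equation}
Since $N\le4$, we also have
\begin{equation}\label{eq:mass}
\|\phi\|_2^2\le\kappa^2\delta^2\int_{|x|<1}\frac{\ud x}{(\varepsilon^2+|x|^2)^{N-2}}\le C\delta^2|\ln\varepsilon|=o(\delta).
\end{equation}

\emph{Step 2: the overlap has energy at least of order $\delta$.} On the ball $|x|\le\sqrt\varepsilon$ we have $\phi\ge\kappa/2$. On the same ball $\bar u\ge C_1$, because $\bar u$ is positive and radially nonincreasing. So $h_t\ge t\min\{C_1/L,\kappa/2\}$ there, and
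$$
\|h_t\|_p^2\ge C_2t^2\varepsilon^{N/p}=C_2t^2\delta .
$$
On the other hand, $r:=S^{1/2}\|h_t\|_p\le S^{1/2}\|\bar u\|_p\le\rho_0$. By the Sobolev inequality, and since $g(r)/r^2$ is decreasing,
\begin{equation}\label{eq:gain}
J(h_t)\ge g(r)\ge\frac{g(\rho_0)}{\rho_0^2}\,r^2\ge C_3t^2\delta .
\end{equation}

\emph{Step 3: the path.} As $w_t\ge\bar u$, we have $G(w_t,\bar v)\ge G(\bar z)$. Hence, by \eqref{eq:lattice},
\begin{equation}\label{eq:key}
I(w_t,\bar v)\le m+J(w_t)-J(\bar u)=m+J(t\phi)-J(h_t).
\end{equation}
Let $\theta_t:=a/\|w_t\|_2$ and $\sigma(t):=(\theta_tw_t,\bar v)$. This is a continuous path in $T(a,b)$ starting at $\bar z$. From $\bar u^2\le w_t^2\le\bar u^2+t^2\phi^2$ we get
$$
0\le1-\theta_t\le1-\theta_t^2\le a^{-2}t^2\|\phi\|_2^2 .
$$
The functions $w_t$ are bounded in $H^1(\R^N)$ uniformly in $t$ and $\varepsilon$, and $I$ is Lipschitz on bounded subsets of $E$. So $I(\sigma(t))\le I(w_t,\bar v)+Ct^2\|\phi\|_2^2$. Combining this with \eqref{eq:cost}--\eqref{eq:key} and fixing $\varepsilon$ small enough, we obtain
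$$
I(\sigma(t))\le m+g(t)-\tfrac12C_3t^2\delta\quad\text{for all } t\in[0,L].
$$
In particular $I(\sigma(L))<2m$, so $s\mapsto\sigma(Ls)$ belongs to $\Gamma_\nu$. The right-hand side is continuous and is less than $m+\Lambda$ at every point of $[0,L]$. This proves the lemma.
\end{proof}

\subsection{Compactness and the proof of Theorem \ref{th:2}}
Lemmas \ref{le:MP} and \ref{le:level} give
\begin{equation}\label{eq:strict}
0<c_\nu\le M_\nu(a,b)<m+\Lambda<\Lambda .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:2}]
Take a symmetric minimizing sequence $z_n$ for $c_\nu$. Since $\Psi$ is invariant under dilations, we may assume that $\rho(z_n)=1$. Lemma \ref{le:split} yields a symmetric $z\in D$ and $r\ge0$ such that $\rho(z)^2+r^2=1$ and
\begin{equation}\label{eq:limit}
c_\nu\ge f_z(t)+g(tr)\quad\text{for all } t>0 .
\end{equation}

Suppose that $r>0$, and take $t=\tau:=\rho_*/r$ in \eqref{eq:limit}. By \eqref{eq:strict},
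$$I(\tau\star z)\le c_\nu-\Lambda<m.$$
Hence $z\neq0$, and Lemma \ref{le:fibre}(iv), applied to $\tau\star z$, gives $t_z<\tau$. Then $0<t_zr<\rho_*$, so $g(t_zr)>0$. Taking $t=t_z$ in \eqref{eq:limit}, we find $c_\nu>\Psi(z)$, which contradicts the definition of $c_\nu$.

Therefore $r=0$. It follows that $\rho(z)=1$ and, by \eqref{eq:limit}, that $\Psi(z)=c_\nu$. Moreover $G(z)>0$. Otherwise \eqref{eq:sob} would give $f_z\ge g$, and so $c_\nu\ge\Lambda$, contrary to \eqref{eq:strict}.

Put $z_0:=t_z\star z$. Then $t_{z_0}=1$ and $I(z_0)=\Psi(z_0)=c_\nu$. The point $z_0\ne0$ is a local minimizer of $\Psi$ on the convex set $D$, and $\Psi'(z_0)=I'(z_0)$ by Lemma \ref{le:fibre}(ii). So $z_0$ satisfies \eqref{eq:VI}. By Lemma \ref{le:mult}, it belongs to $T(a,b)$ and is a positive solution of \eqref{eq:system} with positive multipliers. Lemma \ref{le:MP} with $y=z_0$ shows that $M_\nu(a,b)=c_\nu=I(z_0)$. The energy bounds now follow from \eqref{eq:strict} and $I(\bar z)=m<0$.
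\end{proof}

\end{document}
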